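# Weyl planes and stable base loci by reduction to the toric case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brambilla, Dumitrescu, Postinghel and Santana Sánchez proved that Weyl planes, Weyl cycles and stable base locus subvarieties coincide on every Mori dream blow-up of $\mathbb P^n$ at general points. We give a short, elementary proof. It contracts Weyl divisors one at a time until only $n+1$ points remain, and then reads off the answer from monomials.

## 1. The theorem

Let $X=X^n_s$ be the blow-up of $\mathbb P^n_{\mathbb C}$ at general points $p_1,\dots,p_s$, where $n\ge2$ and $s\ge n+1$. We assume that
$$s\le n+3,\quad\text{or}\quad n=2,\ s\le 8,\quad\text{or}\quad (n,s)=(3,7),(4,8). \tag{$*$}$$
These are exactly the cases in which $X$ is a Mori dream space [M1, M2, CT].

Write $H$ for the hyperplane class and $E_i$ for the exceptional divisors. They form an orthogonal basis for the Dolgachev–Mukai pairing, with $\langle H,H\rangle=n-1$ and $\langle E_i,E_i\rangle=-1$. The stable base locus of $D$ is $\mathbb B(D)=\bigcap_{m>0}\operatorname{Bs}|mD|$.

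For $2\le |I|\le n$, the *span* $L_I\subset X$ is the strict transform of the linear span of the $p_i$, $i\in I$. Given a set $\Gamma$ of $n+1$ indices, choose coordinates $(z_i)_{i\in\Gamma}$ in which the $p_i$, $i\in\Gamma$, are the coordinate points. The standard Cremona transformation $z_i\mapsto 1/z_i$ lifts to a map $\operatorname{Cr}_\Gamma:X\dashrightarrow X'$, where $X'$ is again a blow-up at $s$ general points. It is an isomorphism outside the set
$$Z_\Gamma=\bigcup_{J\subset\Gamma,\ 2\le|J|\le n-1}L_J$$
on each side, and this set has codimension at least two. A *model* of $X$ is a blow-up reached by finitely many such maps and relabellings of the points.

Following [BDPS], we consider these subvarieties.

* A *Weyl divisor* is the strict transform of an exceptional divisor of some model.
* A *Weyl plane* is obtained from a span on some model by finitely many *steps*. A step replaces a subvariety not contained in $Z_\Gamma$ by its strict transform under $\operatorname{Cr}_\Gamma$. Thus the Weyl planes form the effective Weyl orbits of the spans.
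* A *Weyl cycle* is an irreducible component of $D_1\cap\dots\cap D_k$, where $k\geq 1$ and the $D_i$ are Weyl divisors with $\langle D_i,D_j\rangle\le0$ for all $i,j$.
* The *joins* $\Sigma(I,t)$ are defined for $2\le |I|+2t\le n$. We put $\Sigma(I,0)=L_I$. For $t>0$ we require $s=n+3$. Then $\Sigma(I,t)$ is the strict transform of the join of the $p_i$, $i\in I$, with $t$ copies of the rational normal curve through all the points.

**Theorem** ([BDPS, Theorem 1.1]). *Let $Y\subset X$ be an irreducible subvariety of dimension $r$, with $1\le r\le n-1$. The following are equivalent.*

**(1)** *$Y$ is a Weyl plane.*

**(2)** *$Y$ is a Weyl cycle.*

**(3)** *$Y$ is an irreducible component of $\mathbb B(D)$ for some effective divisor $D$.*

**(3′)** *Condition (3) holds, and $Y\subset\mathbb B(D)$ for every effective $D$ with $Y\subset\operatorname{Bs}|D|$.*

*If $s\le n+3$, they are also equivalent to:*

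**(4)** *$Y$ is a join or an exceptional divisor.*

In [BDPS], a stable base locus subvariety is asked to be a component of the stable base locus of *every* effective divisor whose base locus contains it. This cannot mean an irreducible component each time: on $X^3_4$, the line $L_{12}$ lies in the fixed plane $L_{123}$. Conditions (3) and (3′) are the weak and the strong reading of the definition, and we prove the theorem for both.

### Previous work

The only earlier proof that I know is assembled from several parts.

* Condition (3) rests on the Mori chamber decomposition of $X$. For $X^n_{n+3}$ and $X^4_8$ this was obtained from moduli of parabolic bundles and of sheaves on a del Pezzo surface [M2, CCF]. It is compared with the stable base locus decomposition in [BDPS2], using base locus lemmas from [BDP1, BDP2]. The moduli method was recently extended to all $X^n_{n+4}$ in [ACKM].
* For $X^3_7$ and $X^4_8$, Weyl cycles and Weyl planes are classified separately and the lists are compared [BDP2, DM].
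* For $s\le n+3$, [BDPS] computes the Weyl orbits of curves sweeping out the joins. It then intersects joins with Weyl divisors in the Chow ring.

### What is new

The contribution of this paper is the proof. The two hard implications, (2)⇒(1) and (3)⇒(1), follow in all cases from one statement, Proposition 6. That statement is proved by reduction to the toric variety $X^n_{n+1}$.

We use no moduli spaces, chamber decompositions or Chow rings, and no list of the Weyl divisors or surfaces of $X^4_8$. We do not use finite generation of the Cox ring either; it comes out as a by-product.

The proof that (1), (2), (3) and (4) are equivalent is self-contained. For the extra clause in (3′) only, we quote the same published lemma on linear subspaces that [BDPS] quotes.

Induction by contracting an exceptional divisor is familiar from work on Cox rings [BP], [CT, Proposition 3.1]. Here we apply it to valuations. A valuation can always be shifted so that it vanishes on some Weyl divisor, and this makes the induction immediate.

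## 2. Four elementary facts

All models are isomorphic in codimension one. We therefore identify their function fields, their divisors and their Picard groups. These identifications respect effectivity, the pairing and the canonical class $K$.

**(F1)** *There are finitely many Weyl divisors.*

Condition $(*)$ says that $\langle K,K\rangle=(n-1)\big((n+1)^2-s(n-1)\big)>0$. So $K^\perp$ is negative definite, and only finitely many integral classes $E$ have $\langle E,E\rangle=-1$ and $\langle E,K\rangle=1-n$. A Weyl divisor has such a class, and is the only effective divisor in it.

**(F2)** *If $D$ is effective and $\langle D,E\rangle<0$ for a Weyl divisor $E$, then $E\subset D$.*

Pass to a model where $E=E_1$. If $E\not\subset D$, then $\langle D,E\rangle$ is the multiplicity at $p_1$ of the image of $D$, so it is nonnegative.

**(F3)** *Let $s>n+1$, and let $\pi:X\to X^\flat$ contract $E_s$. Every model of $X^\flat$ arises from a model of $X$ by contracting $E_s$. In particular, every Weyl divisor of $X^\flat$ is the image of a Weyl divisor of $X$.*

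Indeed, Cremona transformations of $X^\flat$ lift to $X$. Note that $X^\flat$ again satisfies $(*)$.

For $i\in\Gamma$ put $H_i=L_{\Gamma\setminus\{i\}}$, the strict transform of $\{z_i=0\}$. The map $\operatorname{Cr}_\Gamma$ exchanges $E_i$ and $H_i$. The class
$$\delta=H_i-E_i=H-\sum_{k\in\Gamma}E_k$$
does not depend on $i$.

**(F4)** *On $T=X^n_{n+1}$, every section of a line bundle is a sum of monomial sections of that bundle. The divisor of a monomial section is a sum of $E_i$'s and $H_i$'s.*

This holds because the multiplicity of a form at a coordinate point is the least multiplicity of its monomials.

## 3. Cremona transforms of Weyl planes

**Lemma 1.** *If $s\le n+3$, the Weyl planes are the joins and the exceptional divisors.*

*Proof.* We first show that steps preserve this collection. An exceptional divisor goes to an exceptional divisor or to some $H_i$. A span $L_I$ with $I\subset\Gamma$ either lies in $Z_\Gamma$, or is some $H_i$ and goes to $E_i$. If $I\setminus\Gamma=\{a\}$, normalise $p_a=(1:\dots:1)$. Then $L_I$ is defined by the equality of all $z_j$ with $j\in\Gamma\setminus I$, so it is preserved. This settles the claim for $s\le n+2$.

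Let $s=n+3$, and let $a,b$ be the indices outside $\Gamma$. Normalise $p_a=(1)_i$ and $p_b=(1/\lambda_i)_i$. The rational normal curve through the points is $\tau\mapsto(1/(\lambda_i-\tau))_i$.

Put $\alpha=|I\cap\{a\}|$, $\beta=|I\cap\{b\}|$ and $t'=t-1+\alpha+\beta$. The case $t'<0$ is that of a span with $I\subset\Gamma$, so assume $t'\ge0$. A general point of $\Sigma(I,t)$ has free coordinates $z_i$ for $i\in\Gamma\cap I$. Its other coordinates are $z_i=\rho(\lambda_i)$, where
$$\rho(x)=\alpha u+\frac{\beta v}{x}+\sum_{k=1}^t\frac{w_k}{x-\tau_k}=\frac{P(x)}{x^\beta Q(x)}.$$
Here $u,v,w_k,\tau_k$ are general scalars. Equivalently, by partial fractions, $P$ and $Q$ are general polynomials of degrees $t'$ and $t$. In particular $\Sigma(I,t)\not\subset Z_\Gamma$.

After rescaling the target coordinates, the Cremona map is $z_i\mapsto1/(\lambda_iz_i)$. It exchanges $p_a$ and $p_b$, and it replaces $\rho$ by
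$$\frac1{x\rho(x)}=\frac{Q(x)}{x^{1-\beta}P(x)}.$$
This is the same description with $(t,\alpha,\beta)$ replaced by $(t',1-\alpha,1-\beta)$. So the transform is the join $\Sigma(I\mathbin\triangle\{a,b\},t')$, where $\triangle$ is symmetric difference, and $|I|+2t$ is unchanged. Hence every Weyl plane is a join or an exceptional divisor.

Conversely, if $t>0$, choosing $a,b\notin I$ lowers $t$ by one. Steps are reversible, so every join is a Weyl plane. So is $E_i$, being the transform of $H_i$. ∎

Let $\operatorname{ord}_V$ be the valuation of $\mathbb C(X)$ given by the order of vanishing at the generic point of $V$.

**Lemma 2.** *Let $V'$ be a Weyl plane on some model. Then there is a Weyl plane $V\subset X$, possibly of another dimension, with $\operatorname{ord}_V=\operatorname{ord}_{V'}$.*

*Proof.* We claim that a Weyl plane contained in $Z_\Gamma$ is a span. For $s\le n+3$ this follows from Lemma 1, because a join with $t>0$ lies in no hyperplane. Otherwise $n\le4$, so the components of $Z_\Gamma$ have dimension at most two, and only curves in $X^4_8$ need checking.

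It suffices to show that steps preserve the collection consisting of the lines $L_{ij}$ and the rational normal quartics through seven of the points. If $\Gamma$ and the points on the curve together involve at most seven indices, apply Lemma 1 to seven points.

In the remaining case, say $\Gamma=\{1,\dots,5\}$ and the curve is the quartic missing $p_5$. The four functions $z_i/z_5$ have degree one on the curve, with distinct poles $p_1,\dots,p_4$. Their zeros are also distinct, since the origin $p_5$ of this affine chart is general. So their reciprocals again have degree one and distinct poles, and they parametrise a rational normal quartic through four coordinate points. This quartic also contains the images of $p_6,p_7,p_8$. The claim follows.

It is enough to prove the lemma when the two models differ by a single $\operatorname{Cr}_\Gamma$. If $V'\not\subset Z_\Gamma$, take its strict transform. Otherwise, by the claim, $V'=L_J$ with $J\subset\Gamma$ and $2\le|J|\le n-1$. Then $\operatorname{ord}_{V'}$ is the monomial valuation with weights $0$ on $J$ and $1$ on $\Gamma\setminus J$. Inverting the coordinates negates these weights. Adding $1$ to all weights does not change the valuation on $\mathbb C(\mathbb P^n)$. So we may take $V=L_{\Gamma\setminus J}$. ∎

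## 4. Reduction to the toric case

A *gauge* is a homomorphism $\nu:\operatorname{Div}(X)\to\mathbb R$ such that $f\mapsto\nu(\operatorname{div}f)$ is a valuation of $\mathbb C(X)/\mathbb C$, possibly trivial. If $\sigma=\sum\sigma_k$ is a relation between nonzero sections of one line bundle, then
$$\nu(\operatorname{div}\sigma)\ge\min_k\nu(\operatorname{div}\sigma_k).\tag{4.1}$$

The multiplicity $\operatorname{mult}_Y$ along a subvariety $Y$ of any model is a gauge. Adding a linear form on $\operatorname{Pic}(X)_{\mathbb R}$ to a gauge gives a gauge. If $\nu(E_s)=0$ and $\pi$ is as in (F3), then $\nu=\nu^\flat\circ\pi_*$ for a gauge $\nu^\flat$ on $X^\flat$.

**Lemma 3.** *A gauge that is nonnegative on all Weyl divisors is nonnegative on all effective divisors.*

*Proof.* Use induction on $s$. For $s=n+1$, apply (F4) and (4.1).

Let $s>n+1$, and let $\deg D$ be the coefficient of $H$ in the class of $D$. Take the largest $t\ge0$ for which $\nu-t\deg$ is nonnegative on Weyl divisors. By (F1), this gauge vanishes on some Weyl divisor. Since $\deg\ge0$ on effective divisors, we may replace $\nu$ by $\nu-t\deg$. After a change of model we then have $\nu(E_s)=0$. By (F3), the induction hypothesis applies to $\nu^\flat$. Hence $\nu(D)=\nu^\flat(\pi_*D)\ge0$ for every effective $D$. ∎

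We write $\nu\ge0$ for such a gauge. Let $C(\nu)\subset\operatorname{Pic}(X)_{\mathbb R}$ be the convex cone generated by the classes of the effective divisors $D$ with $\nu(D)=0$.

**Lemma 4.** *If $\nu\ge0$, then $C(\nu)$ is generated by the Weyl divisors $E$ with $\nu(E)=0$. In particular, it is rational polyhedral.*

*Proof.* Let $\ell$ be a linear form that is nonnegative on these Weyl divisors. By (F1) and Lemma 3,
$$\nu+\varepsilon\ell\ge0\quad\text{for all small }\varepsilon>0.\tag{4.2}$$
Hence $\ell\ge0$ on $C(\nu)$. The lemma follows by duality for finitely generated cones. ∎

**Lemma 5.** *Let $\nu\ge0$, and let $\Psi$ be a face of $C(\nu)$ with $\dim\Psi\ge s-n-1$. Then there is a model on which $\nu(E_k)=0$ and $E_k\in\Psi$ for all $k>n+1$.*

*Proof.* Write $\Psi=C(\nu)\cap\ell^\perp$ with $\ell\ge0$ on $C(\nu)$. By (4.2), for small $\varepsilon>0$ the gauge $\nu+\varepsilon\ell$ is the average of the nonnegative gauges $\nu$ and $\nu+2\varepsilon\ell$. So it vanishes on an effective divisor exactly when $\nu$ and $\ell$ both do. Replacing $\nu$ by $\nu+\varepsilon\ell$, we may assume $\Psi=C(\nu)$.

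If $s=n+1$ there is nothing to prove. Otherwise $C(\nu)\ne0$, so $\nu$ vanishes on a Weyl divisor by Lemma 4. Change the model so that this divisor is $E_s$. The cone $C(\nu^\flat)=\pi_*C(\nu)$ has dimension $\dim C(\nu)-1$. We conclude by induction and (F3). ∎

## 5. Facets give Weyl planes

Fix an irreducible subvariety $Y\subsetneq X$, and put $\nu=\operatorname{mult}_Y$ and $C=C(\nu)$. The cone $C$ is generated by the effective divisors that do not contain $Y$. So, for an integral class $D$,
$$D\in C\iff Y\not\subset\mathbb B(D).\tag{5.1}$$
The cone $C$ is rational polyhedral by Lemma 4. It contains no line, and it contains the ample cone of $X$ in its interior.

**Proposition 6.** *Let $c$ be a linear form such that $c\ge0$ on $C$ and $\Phi=C\cap c^\perp$ is a facet of $C$. Suppose that $c$ is negative on some effective divisor. Then:*

**(a)** *The class of every effective divisor $D$ with $c(D)=0$ lies in $C$.*

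**(b)** *There is a Weyl plane $V\supset Y$ contained in every effective divisor $D$ with $c(D)<0$.*

*Proof.* Let $\ell$ be any linear form that is nonnegative on $\Phi$ and cuts out a facet of $\Phi$. Apply Lemma 5 to $\Phi\cap\ell^\perp$, which has dimension $s-1$. We get a model $X'$ on which $\nu$, $c$ and $\ell$ vanish on $E_{n+2},\dots,E_s$. All three therefore descend along the contraction $\pi:X'\to T=X^n_{n+1}$, and we keep their names. Put $\Gamma=\{1,\dots,n+1\}$.

*The form of $c$.* On $T$, the cone of $\nu$ is $\pi_*C$, and $c$ cuts out a facet of it. The Weyl divisors of $T$ are the $E_i$ and $H_i$. So, by Lemma 4,

> (†) those $E_i$ and $H_i$ on which both $\nu$ and $c$ vanish span a space of dimension $n+1$.

Suppose $c(\delta)=0$, so that $c(E_i)=c(H_i)$ for all $i\in\Gamma$. The space in (†) lies in the span of $\delta$ and of the $E_i$ with $c(E_i)=0$. So $c(E_i)\neq0$ for at most one $i$. By (F4), $c$ cannot take both signs on effective divisors. This is a contradiction, since $c$ is positive on the ample classes of $X$.

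Hence $c(\delta)\ne0$. The map $\operatorname{Cr}_\Gamma$ negates $\delta$ and keeps $E_{n+2},\dots,E_s$. Applying it if necessary, and rescaling $c$ by a positive number, we may assume $c(\delta)=-1$. For each $i$, the form $c$ now vanishes on at most one of $E_i$ and $H_i$. By (†) it vanishes on exactly one, and $\nu$ vanishes on that one too. Thus $\Gamma=I\sqcup J$, where
$$
\begin{array}{llll}
i\in I:&c(E_i)=1,&c(H_i)=0,&\nu(H_i)=0;\\[2pt]
j\in J:&c(E_j)=0,&c(H_j)=-1,&\nu(E_j)=0.
\end{array}
$$
Moreover $\nu(H_j)>0$ for $j\in J$, because $c\ge0$ on $C$.

*Proof of (a).* By (F4), $\pi_*D$ is linearly equivalent to a sum of divisors $E_k$ and $H_k$. As $c(D)=0$, the sum has as many terms $E_i$ with $i\in I$ as terms $H_j$ with $j\in J$. Pair these off and use the relation
$$E_i+H_j\sim H_i+E_j.$$
Now $\nu$ and $c$ vanish on every term, so $\ell$ is nonnegative on every term. Hence $\ell(D)\ge0$. Since $\ell$ defined an arbitrary facet of $\Phi$, we get $D\in\Phi\subset C$.

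*Proof of (b).* From $H=\delta+\sum_{k\in\Gamma}E_k$ we find, on $X'$,
$$c\Big(dH-\sum m_kE_k\Big)=(|I|-1)d-\sum_{i\in I}m_i.$$
A general very ample divisor of $X$ has $d,m_k\ge0$ on $X'$, and $c$ is positive on it. Hence $|I|\ge2$. Also $J\ne\emptyset$, because $c$ is negative on some effective divisor. So the span $L_I\subset X'$ is defined.

For every effective divisor $D$ we claim that
$$c(D)<0\ \Longrightarrow\ \operatorname{mult}_{L_I}D>0\ \Longrightarrow\ \nu(D)>0.\tag{5.2}$$
Expand the equation of $\pi_*D$ in monomials. The middle condition says that every monomial is divisible by some $z_j$ with $j\in J$, that is, that its divisor contains some $H_j$ with $j\in J$. This holds when $c(D)<0$, since these are the only terms on which $c$ is negative. It implies $\nu(D)>0$ by (4.1), since $\nu(H_j)>0$. This proves (5.2).

By Lemma 2 there is a Weyl plane $V\subset X$ with $\operatorname{ord}_V=\operatorname{ord}_{L_I}$. The difference $\operatorname{mult}_V-\operatorname{mult}_{L_I}$ vanishes on principal divisors, so it factors through $\operatorname{Pic}(X)$. A general member $A$ of any very ample system on $X$ contains neither $V$ nor $Y$. By (5.2), $\operatorname{mult}_{L_I}A=0$ as well. Very ample classes generate $\operatorname{Pic}(X)$, so $\operatorname{mult}_V=\operatorname{mult}_{L_I}$.

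The first implication in (5.2) now says that $V\subset D$ whenever $c(D)<0$. The second says that every effective divisor containing $V$ contains $Y$. Hence $Y\subset V$. ∎

## 6. Proof of the theorem

**(1)⇔(4).** This is Lemma 1.

**(1)⇒(2) and (3).** A step is an isomorphism near the generic point of the subvariety. It also preserves linear systems, Weyl divisors and the pairing. So it preserves each of (2), (3) and (3′), and we may assume $Y=L_I$.

Choose $\Gamma\supset I$. Then $L_I=\bigcap_{j\in\Gamma\setminus I}H_j$ is an intersection of pairwise orthogonal Weyl divisors, as observed in [BDP2, Remark 1]. This gives (2).

For $D=H-\sum_{i\in I}E_i$ we have $\operatorname{Bs}|D|=L_I$. Every member of $|mD|$ comes from a cone whose vertex contains the $p_i$, $i\in I$, so it contains $L_I$. Hence $\mathbb B(D)=L_I$, which gives (3).

**(3)⇒(1).** Let $Y$ be a component of $\mathbb B(D)$. By (5.1), $D\notin C$, so $c(D)<0$ for a form $c\geq 0$ on $C$ that cuts out a facet. Proposition 6(b) gives a Weyl plane $V$ with $Y\subset V\subset\mathbb B(D)$. Hence $Y=V$.

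**(2)⇒(1).** Let $Y$ be a component of $D_1\cap\dots\cap D_k$, with the $D_i$ as in the definition of a Weyl cycle. Consider $D=\sum a_iD_i$ with integers $a_i\ge0$, not all zero. If $a_i>0$, then $\langle D,D_i\rangle<0$, so $Y\subset D_i\subset\mathbb B(D)$ by (F2). Thus no such $D$ lies in $C$.

In particular $c(D_1)<0$ for an integral form $c\geq0$ on $C$ that cuts out a facet. Suppose that $c(D_j)\ge0$ for some $j$. Then
$$D=c(D_j)\,D_1-c(D_1)\,D_j$$
is a combination as above with $c(D)=0$. It lies in $C$ by Proposition 6(a), a contradiction. So $c(D_j)<0$ for all $j$. Proposition 6(b) gives a Weyl plane $V$ with $Y\subset V\subset D_1\cap\dots\cap D_k$. Hence $Y=V$.

**(1)⇔(3′).** Clearly (3′) implies (3), and hence (1). For the converse we may again assume $Y=L_I$. The linear base locus lemma [DP, Proposition 4.2] states that a nonempty system $|dH-\sum m_iE_i|$ with all $m_i\geq0$ has multiplicity exactly
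$$\max\Big\{0,\ \sum_{i\in I}m_i-(|I|-1)d\Big\}$$
along $L_I$. A negative $m_i$ only contributes fixed copies of $E_i$, which do not contain $L_I$ and can be discarded. The expression is homogeneous in $D$, so $L_I\subset\operatorname{Bs}|D|$ implies $L_I\subset\operatorname{Bs}|mD|$ for all $m>0$. ∎

**Remark.** Lemma 3 also reproves the finite generation of $\operatorname{Cox}(X)$ in the cases $(*)$, due to [M2, CT]. Let $R_0\subset\operatorname{Cox}(X)$ be the subalgebra generated by the equations of the finitely many Weyl divisors. It contains the coordinates $z_i$ and the equations of the $E_k$, so it has the same fraction field as $\operatorname{Cox}(X)$. A discrete valuation of this field that is nonnegative on $R_0$ defines a gauge, by evaluation on equations of divisors. By Lemma 3, it is nonnegative on $\operatorname{Cox}(X)$. So $\operatorname{Cox}(X)$ lies in the normalisation of $R_0$, and is a finite $R_0$-module.
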